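\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\M{\mathcal M}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\e{\varepsilon}
\def\a{\alpha}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\Id{\mathrm{Id}}
\def\loc{\mathrm{loc}}

\begin{document}

\title[Asymptotically conformal periodic data]
{An elementary approach to Anosov diffeomorphisms
with asymptotically conformal periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalinin and Sadovskaya on
transitive Anosov diffeomorphisms with one positive and one negative
Lyapunov exponent on each periodic orbit. The proof uses no Pesin theory,
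no entropy, and no invariance principle. We deduce directly from the
periodic data that the normalized derivative grows subexponentially and is
distal. A single Hopf argument then gives $C^1$ smoothness of measurable
invariant distributions and conformal structures. We also show that one
estimate in the theorem depends on how nearby tangent spaces are
identified, and we prove it in a form that accounts for this.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with transitive Anosov diffeomorphisms such that,
at each periodic point, the unstable eigenvalues of the return map have a
common modulus and so do the stable ones. These systems arise in the local
rigidity problem for conformal Anosov automorphisms \cite{L}. Kalinin and
Sadovskaya proved in \cite[Theorem 2.1]{KS09} that their quasiconformal
distortion is subexponential, their Anosov splitting is $C^{1+\beta}$, and
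their measurable invariant conformal structures and distributions are $C^1$.
From this they derived a rigidity theorem in dimension four.

The theorem has two difficult parts. The first is the bound on the
distortion. In \cite{KS09} it comes from the periodic approximation of
Lyapunov exponents by Wang and Sun \cite{WS}. The later route \cite{KS10}
goes through the theorem of Kalinin \cite{K}, whose proof uses the Oseledets
splitting, Lyapunov metrics, and invariant cones. Both routes also need a
uniform subadditive ergodic theorem. The second difficult part is the
regularity of invariant distributions. In \cite{KS09} it rests on the
entropy theory of Ledrappier and Young \cite{LY}, applied to a partially
hyperbolic extension. It was generalized in \cite{KS10,KS13}, where the
tool is the invariance principle \cite{Le,AV,ASV}, itself an entropy
argument. Conformal structures are treated separately in all three papers.

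We prove both parts by linear algebra and the closing lemma. Let $A$ be the
restriction of $df$ to $E^u$, normalized to have determinant of modulus one.
If $A$ grew exponentially, then in a suitable exterior power some recurrent
vector would grow as fast as the norm, up to a constant. Closing its orbit
would give nearly nilpotent matrices converging to a matrix with
eigenvalue~$1$, which is absurd. Next, the periodic data bound the traces of
products of homoclinic loops, and Burnside's theorem shows that $A$ is
\emph{distal}:
$$
\nu(w)=\inf_{n\in\Z}\|A^nw\|>0\quad\text{for all }w\ne0 .
$$
The function $\nu$ is invariant, so it selects a vector in any invariant
line field, up to sign. The classical Hopf argument applies to this vector.
Distributions and conformal structures are line fields in tensor bundles,
so both are covered at once. Apart from basic hyperbolic theory, we use only
the theorems of Birkhoff, Poincar\'e, Lusin, and Burnside, and the $C^r$
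Section Theorem.

Several ingredients are due to others. Proposition \ref{growth} is a case of
\cite[Theorem 1.3]{K}. We keep from \cite{K} the use of exterior powers and
of orbit segments with tempered ends. Limits of normalized products along
recurrent orbits appear in Morris's work on the Berger--Wang formula
\cite{Mo}. Proposition \ref{splitting} is proved as in \cite{KS09}, and the
construction of holonomies is standard \cite{BGV,KS13}. Homoclinic loops
were used by Parry \cite{P} and Schmidt \cite{Sch}. Ceki\'c and Lefeuvre
\cite{CL} recovered the traces of their products from periodic data for
unitary cocycles; see also \cite{MP} for dimension two and \cite{KS26} for
isometric cocycles. Steps 1 and 2 of Proposition \ref{distal} adapt this
idea to return maps with Jordan blocks, and Step 3 is the classical argument
for distal linear groups \cite{CG}. Distality of $A$ also follows from
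\cite[Theorem 3.9]{KS13}, but there it is a consequence of the regularity of
invariant distributions. Our contribution is the short proof of
Proposition \ref{growth} and the reversal of this implication. We do not
recover the more general results of \cite{K,KS10,KS13}.

The results are stated in Section \ref{results}. Section \ref{prelim} fixes
the notation, and Section \ref{proofs} contains the proofs.

\section{Statements of Results}\label{results}

Throughout, $\M$ is a compact connected Riemannian manifold and $f$ is
$C^\infty$. (For disconnected $\M$, pass to a power of $f$ that preserves
the components.) The distortions $K^u$ and $K^s$ are defined in
Section \ref{qc}. A family of isomorphisms $I_{x,y}:T_x\M\to T_y\M$, given
for nearby $x$ and $y$, is an \emph{admissible identification} if it
preserves the Anosov splitting and differs from the parallel transport by
$O(\dist(x,y))$. Given such a family, $(df^n_x)^{-1}\circ df^n_y$ stands for
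$(df^n_x)^{-1}\, I_{f^nx,f^ny}^{-1}\, df^n_y\, I_{x,y}$.

\begin{theorem}\label{main}
Let $f:\M\to\M$ be a transitive Anosov diffeomorphism with exactly one
positive and one negative Lyapunov exponent at each periodic point.
\begin{enumerate}
\item Each ergodic invariant measure has exactly one positive and one
negative exponent. For each $\e>0$ there is $C_\e$ such that
$$K^u(x,n),\ K^s(x,n)\le C_\e e^{\e|n|}\qquad(x\in\M,\ n\in\Z).$$

\item $E^u$ and $E^s$ are of class $C^{1+\beta}$ for some $\beta>0$.

\item There are a continuous admissible identification and
$C,\beta,\delta_0>0$ such that, if $\dist(f^ix,f^iy)\le\delta<\delta_0$ for
$0\le i\le n$, then
\begin{equation}\label{three}
\|(df^n_x)^{-1}\circ df^n_y-\Id\|\le C\delta^\beta .
\end{equation}
In fact, the left side vanishes. For any other admissible identification it
is at most
\begin{equation}\label{three'}
C\big(\dist(x,y)+\max\{K^u(x,n),K^s(x,n)\}\,\dist(f^nx,f^ny)\big).
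\end{equation}

\item Let $\mu$ be the measure of maximal entropy or an invariant volume.
Each $\mu$-measurable invariant conformal structure on $E^u$ or $E^s$
coincides almost everywhere with a $C^1$ one.

\item For the same $\mu$, each $\mu$-measurable invariant distribution in
$E^u$ or $E^s$ coincides almost everywhere with a $C^1$ one.
\end{enumerate}
\end{theorem}

We prove (4) and (5) for every ergodic measure with full support and local
product structure.

\begin{remark}\label{identify}
\upshape
The statement in \cite{KS09} does not name the identification in (3). The
remark after it (we refer to the 2007 arXiv version) suggests the parallel
transport followed by projections, which is admissible by (2). For that
choice, \eqref{three'} gives \eqref{three} with $\beta=1$ if
$y\in W^s_\loc(x)$ or if $K^u$ and $K^s$ are bounded. In general, however,
\eqref{three} is \emph{false} for that choice, as we show in
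Section \ref{example}. So the choice of identification in (3) cannot be left
arbitrary. The later paper \cite[Proposition 2.2]{KS10} asserts only the
estimates along leaves.
\end{remark}

The method also yields the main application in \cite{KS09} without Zimmer's
Amenable Reduction Theorem. The first assertion below is known
\cite[Theorem 1.3]{KS10}. For the second we quote, as \cite{KS09} does, the
classification by Fang \cite{F}.

\begin{theorem}\label{dim4}
In the setting of Theorem \ref{main}, assume that $\dim E^u=\dim E^s=2$ and
that the derivatives of all return maps at periodic points are
diagonalizable over $\C$. Then $f$ is uniformly quasiconformal. If these
derivatives also have determinant $\pm1$, then a finite cover of $f$ is
$C^\infty$ conjugate to an Anosov automorphism of $\,\T^4$.
\end{theorem}

\section{Preliminaries}\label{prelim}

\subsection{Anosov diffeomorphisms}\label{anosov}
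We write $x_n=f^nx$ and use the following facts from \cite{KH}. The
distributions $E^s$ and $E^u$ are H\"older continuous. There is $\theta<1$
such that $df^n|_{E^s}$ and $df^{-n}|_{E^u}$ have norm $O(\theta^n)$ for
$n\ge0$. For nearby $x$ and $y$ the point
$[x,y]=W^u_\loc(x)\cap W^s_\loc(y)$ is defined, and its distances to $x$ and
$y$ along the leaves are $O(\dist(x,y))$. Since $f$ is transitive and $\M$
is connected, all powers of $f$ are transitive and all leaves are dense.

\emph{Closing Lemma} \cite[6.4.15--17]{KH}. For small $\delta$, each
periodic $\delta$-pseudo-orbit lies within $C\delta$ of a periodic orbit of
the same period. If $\dist(x,x_n)=\delta$, then the resulting point $p=f^np$
satisfies, after increasing $\theta<1$ if necessary,
\begin{equation}\label{closing}
\dist(x_i,p_i)\le C\delta\,\theta^{\min\{i,n-i\}},\qquad 0\le i\le n .
\end{equation}

A measure has \emph{local product structure} if in each small product box of
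the two foliations it is equivalent to a product measure. The measure of
maximal entropy and an invariant volume are ergodic, have full support, and
have local product structure.

\subsection{Distortion and conformal structures}\label{qc}
We set
$$K^u(x,n)=\|df^n|_{E^u(x)}\|\cdot\|(df^n|_{E^u(x)})^{-1}\|$$
and define $K^s$ in the same way. If both are bounded, $f$ is
\emph{uniformly quasiconformal}. A \emph{conformal structure} on a vector
space $V$ is an inner product up to a positive factor. It is encoded by the
line in $V\otimes V$ spanned by $\sum e_i\otimes e_i$, where $(e_i)$ is an
orthonormal basis. Similarly, a $k$-dimensional subspace is encoded by a
line in $\wedge^kV$. Both encodings are smooth embeddings and commute with
linear isomorphisms.

\subsection{Linear cocycles}\label{cocycles}
We embed $\M$ in a Euclidean space and use the induced metric, which affects
only constants. All our bundles $V$ are then sub-bundles of some
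$\M\times\R^N$. Let $d$ be the rank of $V$ and $\Pi_x$ the orthogonal
projection onto $V_x$. \emph{We regard a linear map $V_x\to V_y$ as an
$N\times N$ matrix that vanishes on $V_x^\perp$.} Maps between different
fibers can thus be subtracted and multiplied. Inverses and determinants
always refer to the maps between fibers.

A \emph{cocycle} is a family of isomorphisms $A_x:V_x\to V_{fx}$, with
iterates $A^n_x:V_x\to V_{x_n}$, $n\in\Z$. It is H\"older or $C^1$ if the
matrices $\Pi_x$ and $A_x$ are, and then so is $A_x^{-1}$. We call $A$
\emph{neutral} if $|\det A_x|=1$ for all $x$ and all eigenvalues of $A^n_p$
on $V_p$ have modulus one whenever $f^np=p$. Inverses, iterates, and tensor
and exterior powers of neutral cocycles are neutral. The hypothesis of
Theorem \ref{main} says that the H\"older cocycle
\begin{equation}\label{normal}
A_x=\phi(x)^{-1}\,df|_{E^u(x)},\qquad
\phi(x)=\big|\det df|_{E^u(x)}\big|^{1/\dim E^u},
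\end{equation}
and its analogue on $E^s$ are neutral.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Parts (1), (2), and (3) come from Propositions \ref{growth},
\ref{splitting}, and \ref{holonomy} respectively. Parts (4) and (5) come
from Propositions \ref{distal} and \ref{line}.

\begin{proposition}\label{growth}
Let $A$ be a neutral H\"older cocycle. For each $\e>0$ there is $C_\e$ such
that $\|A^n_x\|\le C_\e e^{\e|n|}$ for all $x\in\M$ and $n\in\Z$.
\end{proposition}

\begin{proof}
For a cocycle $B$ let $\lambda(B)=\lim_{n\to\infty}\frac1n\log\max_x\|B^n_x\|$.
By symmetry in time, it suffices to rule out $\lambda(A)>0$. Assume that
this inequality holds. The numbers $\lambda_k=\lambda(\wedge^kA)$ vanish for
$k=0$ and $k=d$. Let $k$ be the last index at which they attain their
maximum $\lambda>0$, and let $B=\wedge^kA$. Comparing singular values, we
see that
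$\|\wedge^2B^n_x\|=\|\wedge^{k-1}A^n_x\|\cdot\|\wedge^{k+1}A^n_x\|$. Hence
\begin{equation}\label{gap}
\lambda(\wedge^2B)\le\lambda_{k-1}+\lambda_{k+1}<2\lambda .
\end{equation}

\emph{A vector that grows like the norm.}
For a point $\xi=(x,v)$ of the unit sphere bundle of $\wedge^kV$ put
$$
r(\xi)=\|B_xv\|,\qquad F\xi=\big(fx,\,B_xv/r(\xi)\big),\qquad
\sigma_n=\|B^n_xv\|=\prod_{i<n}r(F^i\xi).
$$
By submultiplicativity, for each $n$ some $\xi$ has
$\sigma_n\ge e^{\lambda n}$. Taking a limit of the uniform measures on these
orbit segments, and then an ergodic component, we get an ergodic
$F$-invariant measure $m$ with $\int\log r\,dm\ge\lambda$. So
$\lim\frac1n\log\sigma_n\ge\lambda$ for $m$-almost every $\xi$. For such
$\xi$ we claim that
$$
T(\xi)=\sup_{n\ge0}\,\|B^n_x\|/\sigma_n<\infty .
$$
Indeed, for a unit vector $w$ in the fiber write $B^n_xw=c_nB^n_xv+u_n$ with
$u_n\perp B^n_xv$. Then $\|u_n\|\,\sigma_n\le\|\wedge^2B^n_x\|$, so
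$\|u_n\|/\sigma_n$ decays exponentially by \eqref{gap}. Hence so does
$|c_{n+1}-c_n|\le\|B_{x_n}u_n\|/\sigma_{n+1}$. Thus $\|B^n_xw\|/\sigma_n$ is
bounded, which proves the claim.

Since $B$ and $B^{-1}$ are bounded, so is $\log T\circ F-\log T$. By
Birkhoff's theorem, $\frac1n\log T(F^n\xi)$ converges almost everywhere as
$n\to\pm\infty$, and by recurrence the limits are zero. Let $\a$ be a
H\"older exponent of $B$ and choose $\e>0$ with $e^\e\theta^\a<1$. Then for
large $l$ the set
$$G=\{\xi:\ T(F^i\xi)\le l\,e^{\e|i|}\ \text{ for all }i\in\Z\}$$
has positive measure. By recurrence there are $\xi=(x,v)\in G$ with
$\sigma_n\to\infty$ and a sequence of times $n\to\infty$ along which
$F^n\xi\in G$ and $F^n\xi\to\xi$.

\emph{Closing the orbit.}
For such $n$ let $\delta=\dist(x,x_n)$, take $p=f^np$ as in \eqref{closing},
and put $R_i=B_{p_i}-B_{x_i}$. Expand the product
$B^n_p=(B_{x_{n-1}}+R_{n-1})\cdots(B_{x_0}+R_0)$. Each term consists of some
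of the $R_i$ separated by blocks $B^{j-i}_{x_i}$, and
$\|B^{j-i}_{x_i}\|\le T(F^i\xi)\,\sigma_j/\sigma_i$. Summing over the terms
gives
$$
\frac{\|B^n_p-B^n_x\|}{\sigma_n}\le
T(\xi)\Big(\prod_{i=0}^{n-1}(1+\eta_i)-1\Big),\qquad
\eta_i=\frac{\|R_i\|\,T(F^{i+1}\xi)}{r(F^i\xi)} .
$$
Since $\xi$ and $F^n\xi$ lie in $G$, we have
$\eta_i\le C\delta^\a(e^\e\theta^\a)^{\min\{i,n-i\}}$. So
$\sum\eta_i=O(\delta^\a)$, and the right side above tends to zero.

The matrices $B^n_x/\sigma_n$ are bounded by $T(\xi)$, so a subsequence
converges to some $P$. Then $Pv=v$, because $F^n\xi\to\xi$. But $P$ is also
the limit of the matrices $B^n_p/\sigma_n$, whose spectral radii are
$1/\sigma_n\to0$. This is a contradiction.
\end{proof}

For the cocycle \eqref{normal} we have
$K^u(x,n)=\|A^n_x\|\cdot\|A^{-n}_{x_n}\|$, so $K^u$ is subexponential. In
particular, all nonzero vectors in $E^u(x)$ have the same Lyapunov exponent.
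The same holds for $E^s$, and part (1) follows.

\begin{proposition}\label{splitting}
The distributions $E^u$ and $E^s$ are $C^{1+\beta}$ for some $\beta>0$.
\end{proposition}

\begin{proof}
We use the $C^r$ Section Theorem \cite[Theorems 3.1, 3.2, 3.5 and the
remarks after 3.8]{HPS} in the following form.

\smallskip
{\it Let $\Phi$ be a smooth map of the unit ball bundle of a smooth normed
vector bundle over $\M$ into itself, covering a diffeomorphism $g$. Let
$k_x$ bound its Lipschitz constant on the fiber over $x$. If $\sup k_x<1$
and $\sup k_x\|(dg_x)^{-1}\|^r<1$, where $r\ge1$, then $\Phi$ has a unique
continuous invariant section, and this section is $C^r$.}
\smallskip

Let $\kappa_x=\|df^n|_{E^s(x)}\|\cdot\|(df^n|_{E^u(x)})^{-1}\|$. Then
$\kappa_x\|(df^n_x)^{-1}\|\le CK^s(x,n)\,\theta^n$. By (1) we can fix $n$,
and then $\beta>0$, so that $\kappa_x$ and
$\kappa_x\|(df^n_x)^{-1}\|^{1+\beta}$ are less than $1/3$ for all $x$. The
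graph transform by $df^n$ on $\mathrm{Hom}(E^u,E^s)$ is linear with norm at
most $\kappa_x$. Hence, for smooth distributions $\bar E^u$ and $\bar E^s$
close enough to $E^u$ and $E^s$, the graph transform maps the unit ball
bundle of $\mathrm{Hom}(\bar E^u,\bar E^s)$ smoothly into itself with
$k_x=2\kappa_x$. Its invariant section has graph $E^u$, which is therefore
$C^{1+\beta}$. For $E^s$ we use $f^{-1}$.
\end{proof}

This is part (2). It shows that the cocycle \eqref{normal} is $C^1$, and
that the product boxes of the two foliations are $C^1$ charts.

\begin{proposition}\label{holonomy}
Let $A$ be a neutral $C^1$ cocycle. For $y\in W^s(x)$ the limit
$H^s_{x,y}=\lim_{n\to\infty}(A^n_y)^{-1}A^n_x:V_x\to V_y$ exists and has the
following properties.
\begin{itemize}
\item[(a)] $H^s_{x,x}=\Id$, $\;H^s_{y,z}H^s_{x,y}=H^s_{x,z}$,
$\;A_yH^s_{x,y}=H^s_{fx,fy}A_x$, and $|\det H^s_{x,y}|=1$.
\item[(b)] On pairs whose distance $\rho$ along the leaf is at most $R$, the
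matrix $H^s_{x,y}$ is continuous and $\|H^s_{x,y}-\Pi_x\|\le C_R\,\rho$.
\item[(c)] If $\gamma$ is a $C^1$ curve in $W^s(x)$ with $\gamma(0)=x$, then
$\frac{d}{dt}H^s_{x,\gamma(t)}|_{t=0}$ exists and is a continuous function
of $\gamma'(0)\in E^s$.
\end{itemize}
Letting $n\to-\infty$ gives maps $H^u_{x,y}$, $y\in W^u(x)$, with the same
properties.
\end{proposition}

\begin{proof}
The matrix function $\Theta(x,y)=A_y^{-1}A_x-\Pi_y\Pi_x$ is $C^1$ and
vanishes on the diagonal. Telescoping gives
$$
H^s_{x,y}=\Pi_y\Pi_x+\sum_{n\ge0}(A^n_y)^{-1}\,\Theta(x_n,y_n)\,A^n_x .
$$
By Proposition \ref{growth}, the $n$th term is $O(\rho\,\theta^ne^{2\e n})$.
Taking $\e$ small, we get convergence and (b). The composition rule in (a)
holds because $(A^n_z)^{-1}(\Pi_{y_n}-\Pi_{x_n})A^n_x\to0$, and the rest of
(a) is clear from the limit. For (c), put $y=\gamma(t)$ and $X=\gamma'(0)$.
The same bound dominates the terms divided by $t$, so the derivative equals
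$$
(\partial_X\Pi)\,\Pi_x+\sum_{n\ge0}(A^n_x)^{-1}\,
\partial_2\Theta(x_n,x_n)[df^nX]\;A^n_x ,
$$
where $\partial_2$ is the differential in the second variable. This series
converges uniformly on bounded subsets of $E^s$.
\end{proof}

\begin{proof}[Proof of part (3)]
Take the holonomies of the cocycle \eqref{normal}. Multiply $H^s_{x,y}$ by
$\prod_{n\ge0}\phi(x_n)/\phi(y_n)$ and $H^u_{x,y}$ by
$\prod_{n<0}\phi(y_n)/\phi(x_n)$. The resulting maps satisfy (b) and are
equivariant under $df|_{E^u}$. Do the same on $E^s$, and let $\hat H^s$ and
$\hat H^u$ be the direct sums, acting on $T\M$. By (b),
$$J_{x,y}=\hat H^s_{[x,y],y}\,\hat H^u_{x,[x,y]}$$
is a continuous admissible identification. If the orbits of $x$ and $y$ stay
$\delta_0$-close up to time $n$, with $\delta_0$ small, then
$f^n[x,y]=[x_n,y_n]$. Hence $df^n_y\,J_{x,y}=J_{x_n,y_n}\,df^n_x$, that is,
the left side of \eqref{three} is zero.

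For another admissible identification $I$, write
$J_{x,y}^{-1}I_{x,y}=\Id+R$ and $I_{x_n,y_n}^{-1}J_{x_n,y_n}=\Id+R'$. Then
$\|R\|\le C\dist(x,y)$, $\|R'\|\le C\dist(x_n,y_n)$, and
$$
(df^n_x)^{-1}I_{x_n,y_n}^{-1}\,df^n_y\,I_{x,y}-\Id
=R+(df^n_x)^{-1}R'\,df^n_x\,(\Id+R).
$$
Since $R'$ preserves the splitting, this gives \eqref{three'}.
\end{proof}

\begin{proposition}\label{distal}
Let $A$ be a neutral $C^1$ cocycle. Then
$\nu(w)=\inf_{n\in\Z}\|A^n_xw\|$ is positive for every $x\in\M$ and every
nonzero $w\in V_x$.
\end{proposition}

\begin{proof}
By symmetry in time it suffices to consider $n\ge1$. Passing to a power, we
may assume that $f$ has a fixed point $p$. Put $D=A_p$. For each homoclinic
point $z\in W^s(p)\cap W^u(p)$, including $z=p$, put
$\pi_z=H^s_{z,p}H^u_{p,z}$. Let $S\subset GL(V_p)$ be the semigroup
generated by the maps $\pi_zD$. It contains all $\pi_zD^n$ with $n\ge1$.

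\smallskip
\emph{Step 1: approximation by periodic data.}
Fix $g=\pi_{z_m}D\cdots\pi_{z_1}D\in S$ and let
$$
g_j=(D^j\pi_{z_m}D^{j+1})\cdots(D^j\pi_{z_1}D^{j+1}),\qquad n=m(2j+1),
$$
so that $g_0=g$. We claim that there are points $q_j=f^nq_j$ with
\begin{equation}\label{approx}
q_j\to p\quad\text{and}\quad\|A^n_{q_j}-g_j\|\to0\qquad\text{as }j\to\infty .
\end{equation}
By Proposition \ref{holonomy}(a),
$$
D^j\pi_zD^{j+1}=H^s_{f^jz,\,p}\;A^{2j+1}_{f^{-j-1}z}\;H^u_{p,\,f^{-j-1}z}.
$$
The orbit segments from $f^{-j-1}z_i$ to $f^jz_i$, $1\le i\le m$, begin and
end within $O(\theta^j)$ of $p$. Together they form a periodic pseudo-orbit,
which lies within $O(\theta^j)$ of the orbit of a point $q_j=f^nq_j$. Absorb
the holonomies into the first and last factors of each segment. Then $g_j$
and $A^n_{q_j}$ are products of $n$ matrices, and by
Proposition \ref{holonomy}(b) the corresponding factors differ by
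$O(\theta^j)$. Any partial product consists of at most $m$ iterates of $A$
and $2m$ bounded holonomies, so it is $O(e^{\e n})$ by
Proposition \ref{growth}. Replacing the factors one at a time, we get
$\|A^n_{q_j}-g_j\|=O(n\,\theta^je^{2\e n})$. This tends to zero if
$\theta e^{4m\e}<1$.

\smallskip
\emph{Step 2: all eigenvalues of all $g\in S$ have modulus one.}
Let $t_j=\tr g_j$. By \eqref{approx} and neutrality, $\limsup|t_j|\le d$.
The eigenvalues of $D$ have modulus one, so its Jordan form shows that
$$t_j=\sum_\omega P_\omega(j)\,\omega^j\qquad\text{for all }j\ge0 ,$$
a finite sum with distinct $\omega$ on the unit circle and polynomials
$P_\omega$. These polynomials are constant. Otherwise, let $a\ge1$ be their
top degree and $c_\omega$ the coefficients of $j^a$. The Ces\`aro means of
$|t_j|^2/j^{2a}$ would tend to $\sum|c_\omega|^2>0$, although $t_j$ is
bounded. Now letting $j\to\infty$ so that all $\omega^j\to1$, we obtain
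$|\tr g|=|t_0|\le d$. This bound applies to all powers of $g$, so $g$ has no
eigenvalue of modulus greater than one. Since $|\det g|=1$, the assertion
follows.

\smallskip
\emph{Step 3: $\inf_{g\in S}\|gw\|>0$ for every nonzero $w\in V_p$.}
Take a maximal chain of $S$-invariant subspaces in $V_p\otimes\C$. On each
successive quotient $S$ acts irreducibly. By Burnside's theorem, an
irreducible semigroup of invertible complex matrices spans the full matrix
algebra. So the image of $S$ contains a basis $(h_i)$ of this algebra. The
numbers $\tr(gh_i)$ are linear coordinates of the image of $g$, and by
Step 2 they are bounded. Thus $S$ acts on each quotient by a bounded set of
matrices. Their determinants have modulus one, so their inverses are also
bounded. It remains to project $w$ to the quotient of the first subspace in
the chain that contains it by the preceding one.

\smallskip
\emph{Step 4: from $S$ to $A$.}
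Let $W^{s}_R(x)$ and $W^{u}_R(x)$ denote balls of radius $R$ in the leaves.
Since $W^s(p)$ and $W^u(p)$ are dense, there is $R$ such that, for all $x$,
$W^s_R(x)$ meets $W^u_R(p)$ and $W^u_R(x)$ meets $W^s_R(p)$. Given $x$,
choose $y\in W^s_R(x)\cap W^u_R(p)$. Given $n\ge1$, choose
$z\in W^u_R(y_n)\cap W^s_R(p)$. Then $z$ is homoclinic, and by
Proposition \ref{holonomy}(a)
\begin{equation}\label{transfer}
A^n_x=\big(H^s_{y_n,x_n}H^u_{z,y_n}H^s_{p,z}\big)\cdot\pi_zD^n\cdot
\big(H^u_{y,p}H^s_{x,y}\big).
\end{equation}
The outer factors and their inverses are uniformly bounded, and the right
one does not depend on $n$. The middle factor lies in $S$, so Step 3
completes the proof.
\end{proof}

\begin{proposition}\label{line}
Let $A$ be a neutral $C^1$ cocycle, and let $\mu$ be an ergodic invariant
measure with full support and local product structure. Then each
$\mu$-measurable $A$-invariant line field $L\subset V$ coincides almost
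everywhere with a $C^1$ invariant line field.
\end{proposition}

\begin{proof}
The function $\nu$ is Borel, $A$-invariant, and positive on nonzero vectors,
and $\nu(tw)=|t|\,\nu(w)$. Choose $v(x)\in L(x)$ measurably so that
$\nu(v(x))=1$. Then $A_xv(x)=\pm v(fx)$ almost everywhere. By Lusin's
theorem, $v$ is continuous on a compact set $Y$ with $\mu(Y)>1/2$. Let $G$
be an invariant set of full measure on which $A_xv(x)=\pm v(fx)$ and whose
points visit $Y$ with frequency $\mu(Y)$ in both directions of time.

Let $x,y\in G$ lie on one stable leaf. For infinitely many $n>0$ both $x_n$
and $y_n$ are in $Y$, and along these times
$$
\|A^n_y\big(v(y)\pm H^s_{x,y}v(x)\big)\|
=\|v(y_n)-H^s_{x_n,y_n}v(x_n)\|\to0 ,
$$
with a sign that depends on $n$. One of the two signs occurs infinitely
often. For this sign, Proposition \ref{distal} gives
$v(y)\pm H^s_{x,y}v(x)=0$. Thus $L(y)=H^s_{x,y}L(x)$. The same argument
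applies to unstable leaves.

Let $U$ be a small open product box. By Fubini's theorem there is
$x\in U\cap G$ such that $[x,y]\in G$ for almost every $y\in U$. Hence
\begin{equation}\label{version}
L(y)=H^s_{[x,y],y}\,H^u_{x,[x,y]}\,L(x)\qquad\text{for almost every }y\in U.
\end{equation}
The right side is continuous on $U$ and is $H^s$-invariant along the local
stable leaves. Exchanging the two foliations gives a continuous version of
$L$ on $U$ that is $H^u$-invariant. Since $\mu$ has full support, any two
continuous versions agree on their common domain. So they define a
continuous line field on $\M$, which is invariant under $A$ and under both
local holonomies. By Proposition \ref{holonomy}(c), in a $C^1$ product chart
all its first partial derivatives exist and are continuous. Hence it is
$C^1$.
\end{proof}

\begin{proof}[Proof of parts (4) and (5)]
Let $A$ be the cocycle \eqref{normal} or its stable analogue. By
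Section \ref{qc}, an invariant conformal structure is an invariant line
field for $A\otimes A$. An invariant distribution has almost everywhere
constant dimension $k$ by ergodicity, and it is an invariant line field for
$\wedge^kA$. These cocycles are neutral and $C^1$, so
Proposition \ref{line} applies. Their holonomies are $H\otimes H$ and
$\wedge^kH$, where $H$ denotes the holonomies of $A$. Hence by
\eqref{version} the $C^1$ line field encodes a conformal structure,
respectively a $k$-dimensional subspace, at every point.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\subsection{The example for Remark \ref{identify}}\label{example}
Let $f$ be the automorphism of $\T^4$ given by
$\left(\begin{smallmatrix}Q&\Id\\0&Q\end{smallmatrix}\right)$, where
$Q=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. It satisfies
the hypothesis of Theorem \ref{main}. In a suitable basis $e_1,e_2$ of
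$E^u$, the map $df|_{E^u}$ is a multiple of
$U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Take a flat
metric in which $e_1,e_2$ are orthonormal, and multiply it by $e^{2\psi}$,
where the flat gradient of $\psi$ at $0$ is $e_2$. Then
$\nabla_{e_1}e_1=-e_2$ at $0$. So the parallel transport from $0$ to
$w=te_1$, followed by the projection to $E^u$, sends $e_1$ to
$e_1+te_2+O(t^2)$. Fix a small $t\ne0$. Then the matrix $Z$ of
$I_{0,w}^{-1}$ on $E^u$ has lower left entry $c\ne0$.

Let $x=0$ and $y=f^{-n}w$. The two orbits stay $O(|t|)$-close up to time
$n$. On $E^u$, the composition in \eqref{three} is $U^{-n}ZU^nI_{0,y}$. Here
$I_{0,y}\to\Id$ as $n\to\infty$, while the upper right entry of $U^{-n}ZU^n$
is $-cn^2+O(n)$. Thus the left side of \eqref{three} is unbounded.
\qed

\subsection{Proof of Theorem \ref{dim4}}
Let $A$ be the cocycle \eqref{normal}. We pass to a power of $f$ and use the
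notation from the proof of Proposition \ref{distal}. By \eqref{transfer},
$K^u$ is bounded if $S$ is bounded. If $S$ is irreducible over $\C$, it is
bounded by Step 3. If it preserves a non-real line, it also preserves the
conjugate line, and it is bounded by Step 2.

Suppose now that $S$ preserves a real line $\ell\subset V_p$. Then so do $D$
and all $\pi_z$. We extend $\ell$ by a known argument (cf.\ \cite{BP}). For
homoclinic $z$ put $L(z)=H^u_{p,z}\ell=H^s_{p,z}\ell$. If $z$ and $z'$ are
nearby homoclinic points, then $[z,z']$ is homoclinic too, so
$L(z')=H^s_{[z,z'],z'}H^u_{z,[z,z']}L(z)$. Thus $L$ is Lipschitz on a dense
set, and it extends to a continuous invariant line field. Therefore every
return map $A^n_q$ has eigenvalues $\pm1$. Being diagonalizable, it
satisfies $(A^n_q)^2=\Id$. In particular $D^2=\Id$, so $g_j=g$ for even $j$,
and \eqref{approx} gives $g^2=\Id$ for every $g\in S$. Hence the elements of
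$S$ commute and are simultaneously diagonalizable, so $S$ is finite.

Thus $K^u$ is bounded, and likewise $K^s$. If the derivatives of the return
maps have determinant $\pm1$, then $f$ preserves a smooth volume
\cite[Theorem 19.2.7]{KH}. The last assertion now follows from
\cite[Corollary 1]{F}: a volume-preserving uniformly quasiconformal
$C^\infty$ Anosov diffeomorphism with $\dim E^u\ge2$ and $\dim E^s\ge2$ has
a finite cover that is $C^\infty$ conjugate to a toral automorphism.
\qed

\end{document}
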